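# Regularity of confined Helfrich minimizers by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röger and Rupp proved that minimizers of the Helfrich energy in a container are $W^{2,p}$ for all $p<\infty$, even at branch points, and smooth away from the branch points and the wall. Their main step is an optimal $W^{3,q}$ theorem, $q<2$, for the Euler–Lagrange equation with measure data. We give a short proof of both results. We test the equation with a deformation that changes the mean curvature half-density by a prescribed function, and read off higher integrability by duality. This replaces the system of conservation laws, the Wente and Lorentz-space estimates, and the Morrey iterations.

## 1. Introduction

### Setting

A *weak branched immersion* of a Riemann surface is a map $\Phi\in W^{2,2}\cap W^{1,\infty}$ into $\mathbb R^3$ such that, in charts, $|\Phi_x\times\Phi_y|\ge c|\nabla\Phi|^2$, the function $\log|\nabla\Phi|$ is locally bounded off a finite set of branch points, and the unit normal $N$ lies in $W^{1,2}$. Let $H$ be the sum of the principal curvatures, $\vec H=HN$, and $\mu$ the area measure. For $H_0\in\mathbb R$ put
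$$\mathcal A=\int d\mu,\qquad \mathcal W=\frac14\int H^2\,d\mu,\qquad \mathcal E=\frac14\int(H-H_0)^2\,d\mu .$$

We regard a *bubble tree* as a weak branched immersion of a finite disjoint union $M$ of spheres. The spheres are joined into a tree by gluing finitely many points, and glued points have the same image. Let $P$ be the finite set of branch points and glued points (the points $b^{i,j}$ of [RR]). As in [RR], regularity refers to a conformal parametrization.

Let $D$ be the unit disc, $z=x+iy$, $D_r=rD$ and $D^*=D\setminus\{0\}$. A *branched disc* is a conformal weak branched immersion of $D$ with no branch point other than possibly $0$. Writing $e^\lambda=|\Phi_x|=|\Phi_y|$, we have almost everywhere
$$\Delta\Phi=e^{2\lambda}\vec H,\qquad N_x=-a_{11}\Phi_x-a_{12}\Phi_y,\qquad N_y=-a_{12}\Phi_x-a_{22}\Phi_y,\tag{1}$$
with $a_{11}+a_{22}=H$. Set
$$h=e^\lambda H,\qquad B=2\nabla N+\tfrac12H\nabla\Phi,\qquad Lw=N\cdot\Delta w+B\cdot\nabla w .$$
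Then $|h|,|B|\le3|\nabla N|\in L^2(D)$. The first variation of $\mathcal W$ is $\frac12\int H\,Lw$; see Section 4. Integrals without an indicated measure are taken with respect to $dx\,dy$.

### The theorems

**Theorem 1** (cf. [RR, Theorems 1.2 and 4.8]). *Let $\Omega\subset\mathbb R^3$ be an open set of class $C^2$. Let $\Phi:M\to\overline\Omega$ minimize $\mathcal E$ among bubble trees in $\overline\Omega$ of the same area. Then $\Phi\in W^{2,p}(M)$ for all $p<\infty$, hence $\Phi\in C^{1,\alpha}(M)$ for all $\alpha<1$, and $\Phi$ is smooth on $\Phi^{-1}(\Omega)\setminus P$.*

*Unless $H=0$ a.e. on $\Phi^{-1}(\Omega)$, we also have $\Phi\in W^{3,q}(M)$ and $N\in W^{2,q}(M)$ for all $q<2$.*

**Theorem 2** (cf. [RR, Theorem 4.5]). *Let $\Phi$ be a branched disc satisfying, in the sense of distributions,*
$$\Delta\vec H-\operatorname{div}(HB)=T\quad\text{in }D^*,\tag{2}$$
*where $T\in W^{-1,q}_{\rm loc}(D)$ for all $1<q<2$. Then $\Phi\in W^{3,q}_{\rm loc}(D)$ and $N\in W^{2,q}_{\rm loc}(D)$ for all $q<2$.*

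*This applies in particular to*
$$T=c_1\operatorname{div}(\nabla N+H\nabla\Phi)+c_2\Delta\Phi+c_3\,\Phi_x\times\Phi_y+\tau,\tag{3}$$
*where $c_i\in\mathbb R$ and $\tau$ is an $\mathbb R^3$-valued Radon measure on $D$. In this case $\Phi$ is smooth on every open set $U\subset D$ on which $\lambda$ is locally bounded and the equation holds with $\tau=0$.*

Equations (2)–(3) include the equation of [RR, Theorem 4.5], with its multipliers for area, volume and total mean curvature. To compare the two, use $N\times\nabla^\perp N=-\nabla N-H\nabla\Phi$.

### Previous proofs

Röger and Rupp [RR] proved these results for $C^3$ containers and for right-hand sides (3) consisting of a contact force and a Dirac mass. They follow the method of Rivière [Ri], which was adapted to the Helfrich energy in [MS] and to inhomogeneous equations in [BWW]. Point singularities of Willmore surfaces were treated earlier in [KS, BR].

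The proof in [RR] constructs six potentials and derives a Jacobian system for them. It then uses compensation in $L^{2,\infty}$, Wente's inequality, two Morrey decay iterations, Adams' theorem on Riesz potentials, and an iteration of exponents. The recent papers [LMR, La] dispense with conformal coordinates or pass to higher dimensions, but remain within the conservation-law method.

Ogilvie and Schmidt [OS] take a different route, for Willmore minimizers in a conformal class. They develop quaternionic function theory with $L^2$ potentials and then vary the potential. This is the work closest in spirit to ours, but we need none of that theory.

### What is new

The contribution is the proof; the slightly weaker hypotheses are a by-product. Since $\mathcal W=\frac14\int h^2$, a variation $w$ with $\delta h=f$ turns the equation into $\int hf=\langle T,w\rangle$, up to cutoff errors. We construct such a $w$ by solving one linear equation, and bound the right side by $\|f\|_{L^{p'}}$. This gives $h\in L^p$ for any $p<\infty$ in a single step. The same step handles the branch point, the measure and all lower-order terms. I have not found this argument in the literature.

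The variations used are the infinitesimal *spin transformations* of Kamberov, Pedit and Pinkall [KPP]. Crane, Pinkall and Schröder [CPS] used them to prescribe $\delta h$ numerically. The quaternionic identities are standard [BFLPP]. So is the principle of obtaining regularity from solvability at the dual exponent; see for example [Br].

### Tools

We use the Hölder and Sobolev inequalities, the Poincaré lemma, and the classical $L^p$ theory of $\Delta$ and $\partial_{\bar z}$. In particular, for $1<t<\infty$, the Laplacian is an isomorphism from $W^{1,t}_0(D)$ onto $W^{-1,t}(D)=\operatorname{div}L^t(D)$.

We also use the standard fact that a branch point has an order [KL, Theorem 3.1], which rests on [MŠ]:

> For every branched disc there is an integer $m\ge0$ such that $\lambda-m\log|z|$ is locally bounded in $D$.

This fact holds for all branched discs and does not involve the equation. At an unbranched point it is part of the definition, with $m=0$.

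## 2. Two lemmas

Identify $\mathbb R^3$ with the imaginary quaternions, so that $uv=-u\cdot v+u\times v$. Then
$$N^2=-1,\qquad N\Phi_x=\Phi_y=-\Phi_xN,\qquad N\Phi_y=-\Phi_x=-\Phi_yN .$$
For $\phi:D\to\mathbb H$ define the Cauchy–Riemann operator
$$\mathcal D\phi=\phi_x+\phi_yN .$$
By (1),
$$\mathcal DN=-H\Phi_x.\tag{4}$$

Fix $2<p<\infty$, with conjugate exponent $p'$. Define $s>2$ by $\frac1s=\frac12-\frac1p$, so that $W^{1,p'}(D)\subset L^s(D)$.

**Lemma 3.** *There is $\varepsilon(p)>0$ such that the following hold if $\|\nabla N\|_{L^2(D)}\le\varepsilon(p)$.*

*(a) For every $g\in L^p(D,\mathbb H)$ there is $\phi\in W^{1,p}(D,\mathbb H)$ with $\mathcal D\phi=g$ and $\|\phi\|_s\le C\|g\|_{p'}$.*

*(b) If $\phi\in W^{1,2}(D,\mathbb H)$ and $\mathcal D\phi\in L^p(D)$, then $\phi\in W^{1,p}_{\rm loc}(D)$.*

*Proof.* Let $J\psi=(\psi N_x)_y-(\psi N_y)_x$. For $\psi\in W_0^{1,p'}$, Hölder's inequality gives
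$$\|J\psi\|_{W^{-1,p'}}\le C\|\psi\|_s\|\nabla N\|_2\le C\|\nabla\psi\|_{p'}\|\nabla N\|_2 .$$
For $\psi\in W^{1,p}_0$ we have $J\psi=\psi_yN_x-\psi_xN_y$. Since $L^{s'}\subset W^{-1,p}$,
$$\|J\psi\|_{W^{-1,p}}\le C\|J\psi\|_{s'}\le C\|\nabla\psi\|_p\|\nabla N\|_2 .$$
So for small $\varepsilon(p)$, the operators $\Delta\pm J:W_0^{1,t}\to W^{-1,t}$ are isomorphisms for both $t=p$ and $t=p'$. Moreover, $N^2=-1$ gives, for $\psi\in W^{1,2}$,
$$(\Delta\pm J)\psi=k_x\mp(kN)_y,\qquad\text{where }k=\psi_x\pm\psi_yN.\tag{5}$$

(a) Solve $(\Delta-J)\psi=g_y$ in $W^{1,p}_0$. The isomorphism for $t=p'$ gives $\|\nabla\psi\|_{p'}\le C\|g\|_{p'}$. With $k=\psi_x-\psi_yN$, identity (5) says that $(g-kN)\,dx+k\,dy$ is closed. Its primitive $\phi\in W^{1,p}$ of mean zero satisfies $\mathcal D\phi=g$ and $\|\phi\|_s\le C\|\nabla\phi\|_{p'}\le C\|g\|_{p'}$.

(b) Let $\eta\in C_c^\infty(D)$. Then $\mathcal D(\eta\phi)\in L^p$, so $(\Delta+J)(\eta\phi)\in W^{-1,p}$ by (5). The equation with this right side has a solution in $W^{1,p}_0$, and only one solution in the larger space $W_0^{1,p'}$, which contains $\eta\phi$. Hence $\eta\phi\in W_0^{1,p}$. ∎

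The next lemma constructs a variation that infinitesimally dilates and rotates each tangent plane.

**Lemma 4.** *Let $f$ be real-valued, and let $\phi\in W^{1,p}(D,\mathbb H)$ solve $\mathcal D\phi=-fe^{-\lambda}\Phi_y$. Then there is $w\in W^{2,2}\cap W^{1,\infty}(D,\mathbb R^3)$ with*
$$w(0)=0,\qquad|\nabla w|\le2e^\lambda|\phi|,\qquad Lw=e^\lambda f .$$

*Proof.* Write $\phi=\alpha+\omega$ with $\alpha$ real and $\omega$ imaginary. We have $\phi\nabla\Phi\in W^{1,2}\cap L^\infty$ and
$$(\phi\Phi_y)_x-(\phi\Phi_x)_y=\phi_x\Phi_y-\phi_y\Phi_x=(\mathcal D\phi)\Phi_y=e^\lambda f.\tag{6}$$
The right side is real, so $\operatorname{Im}(\phi\,d\Phi)$ is closed. Define $w$ by $w(0)=0$ and
$$dw=\operatorname{Im}(\phi\,d\Phi)=\alpha\,d\Phi+\omega\times d\Phi .$$
The real part of (6) reads $\omega_y\cdot\Phi_x-\omega_x\cdot\Phi_y=e^\lambda f$. Together with (1), this gives
$$\begin{aligned}
N\cdot\Delta w&=\alpha He^{2\lambda}+N\cdot(\omega_x\times\Phi_x+\omega_y\times\Phi_y)=\alpha He^{2\lambda}+e^\lambda f,\\
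\nabla N\cdot\nabla w&=-\alpha He^{2\lambda}+\omega\cdot(\Phi_x\times N_x+\Phi_y\times N_y)=-\alpha He^{2\lambda},\\
\nabla\Phi\cdot\nabla w&=2\alpha e^{2\lambda}.
\end{aligned}$$
Adding these lines with weights $1$, $2$ and $\frac12H$ gives $Lw=e^\lambda f$. ∎

## 3. Proof of Theorem 2

The right side (3) lies in $W^{-1,q}_{\rm loc}(D)$ for $1<q<2$, because $\nabla N$ and $H\nabla\Phi$ are in $L^2$ and $W^{1,q'}\subset C^0$.

The assertions are local. We may restrict to a small disc about any given point and rescale it to $D$. We may therefore assume that $T\in W^{-1,q}(D)$ for all $1<q<2$, and that
$$C^{-1}|z|^m\le e^\lambda\le C|z|^m\quad\text{on }D.$$

### Step 1: $\nabla N\in L^p_{\rm loc}$ for every $p<\infty$

Fix $p>2$ and choose the disc so small that Lemma 3 applies. Since $T\in W^{-1,s'}$, equation (2) gives
$$\Big|\int H\,Lv\Big|\le C\|v\|_{W^{1,s}}\tag{7}$$
for $v\in C_c^\infty(D^*,\mathbb R^3)$. On compact subsets of $D^*$ we have $H\in L^2$ and $HB\in L^1$. By mollification and dominated convergence, (7) extends to all $v\in W^{2,2}\cap W^{1,\infty}$ with compact support in $D^*$.

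Let $f\in L^\infty(D)$. Take $\phi$ from Lemma 3(a) with $g=-fe^{-\lambda}\Phi_y$, and then $w$ from Lemma 4. Since $|g|=|f|$ and $s>2$,
$$H\,Lw=hf,\qquad\|w\|_\infty+\|\nabla w\|_s\le C\|f\|_{p'}.\tag{8}$$
Since $\phi$ is bounded, we also have
$$|\nabla w|\le C_f|z|^m,\qquad|w|\le C_f|z|^{m+1}.\tag{9}$$
Here $C_f$ may depend on $f$, whereas $C$ does not.

Fix $\eta\in C_c^\infty(D)$ with $\eta=1$ on $D_{1/2}$. For $r<\frac12$ put $\zeta=\eta-\eta(\cdot/r)$, and use $v=\zeta w$ in (7). The error $R=L(\zeta w)-\zeta Lw$ satisfies
$$|R|\le2|\nabla\zeta||\nabla w|+\big(|\Delta\zeta|+3|\nabla\zeta||\nabla N|\big)|w|,$$
and it is supported on two annuli. On the outer one $|H|\le C|h|$, so (8) gives
$$\int_{D\setminus D_{1/2}}|HR|\le C\|f\|_{p'} .$$
On the inner one $r^m|H|\le C|h|$, so (9) gives
$$\int_{D_r\setminus D_{r/2}}|HR|\le C_f\int_{D_r}|h|\big(r^{-1}+|\nabla N|\big)\le C_f\|h\|_{L^2(D_r)},$$
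which tends to $0$ with $r$. By (9), also $\zeta w\to\eta w$ in $W^{1,s}$. Letting $r\to0$ in (7) and using (8), we obtain
$$\Big|\int\eta hf\Big|\le C\|f\|_{p'}\qquad\text{for all }f\in L^\infty(D).$$
Hence $h\in L^p(D_{1/2})$. By (4), $|\mathcal DN|=|h|$, so Lemma 3(b), rescaled to $D_{1/2}$, gives $\nabla N\in L^p$ near $0$.

The centre and $p$ were arbitrary. After localizing again, we may assume that $\nabla N$, $h$ and $B$ lie in $L^p(D)$ for every $p<\infty$. The rest of the proof is linear elliptic theory.

### Step 2: $u=z^m\vec H$ lies in $W^{1,q}_{\rm loc}(D,\mathbb C^3)$ for $1<q<2$

Write $T=\operatorname{div}G$ with $G\in L^q(D)$, and put $F=HB+G$. Then $\Delta\vec H=\operatorname{div}F$ in $D^*$. Since $z^m$ is harmonic,
$$\Delta u=\operatorname{div}\big(z^mF+2\vec H\,\nabla z^m\big)-F\cdot\nabla z^m\quad\text{in }D^* .$$
We have $|z^mH|\le C|h|$ and $|H\nabla z^m|\le C|h|/|z|$, while $1/|z|\in L^t(D)$ for all $t<2$. By Step 1, the three terms $z^mF$, $\vec H\,\nabla z^m$ and $F\cdot\nabla z^m$ therefore lie in $L^q(D)$.

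Thus the right side equals $\Delta u_0$ for some $u_0\in W_0^{1,q}(D)\subset L^2(D)$. The function $u-u_0$ is harmonic in $D^*$ and square integrable, so its Laurent expansion contains no negative powers of $z$ or $\bar z$. It is therefore a harmonic function on $D$ plus a constant vector times $\log|z|$. Both belong to $W^{1,q}_{\rm loc}(D)$.

### Step 3: regularity of $\Phi$ and $N$

The function $Z=z^{-m}\partial_z\Phi$ is bounded, and by (1)
$$4\,\partial_{\bar z}Z=z^{-m}e^\lambda hN\quad\text{in }D^* .$$
This equation extends across $0$, because $Z$ is bounded and $\|\nabla(\eta(\cdot/r))\|_1\to0$. Its right side lies in every $L^p$. Hence $Z$ and $\partial_z\Phi=z^mZ$ lie in $W^{1,p}_{\rm loc}$ for all $p<\infty$.

Multiplication by a $W^{1,p}$ function with $p>2$ preserves $W^{1,q}$. So $H\partial_z\Phi=(u\cdot N)Z$ lies in $W^{1,q}_{\rm loc}$; that is, $H\nabla\Phi\in W^{1,q}_{\rm loc}$. Now (1), (4) and (5) give
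$$\Delta\Phi=(H\Phi_x)\times\Phi_y\in W^{1,q}_{\rm loc},\qquad \Delta N=2N_x\times N_y-\operatorname{div}(H\nabla\Phi)\in L^q_{\rm loc}.$$
Therefore $\Phi\in W^{3,q}_{\rm loc}$ and $N\in W^{2,q}_{\rm loc}$.

### Step 4: smoothness on $U$

Suppose that $\Phi\in W^{j,p}_{\rm loc}(U)$ for all $p<\infty$. This holds for $j=2$ by Step 3. Since $\lambda$ is locally bounded on $U$, we have $N,e^{\pm2\lambda}\in W^{j-1,p}_{\rm loc}$ and $H,B\in W^{j-2,p}_{\rm loc}$ for all $p$.

Equations (2)–(3) with $\tau=0$ then give $\Delta\vec H\in W^{j-3,p}_{\rm loc}$, so $\vec H\in W^{j-1,p}_{\rm loc}$. By (1), $\Phi\in W^{j+1,p}_{\rm loc}(U)$ for all $p$. Induction completes the proof. ∎

## 4. Proof of Theorem 1

Let $K=\Phi^{-1}(\partial\Omega)$, a compact set. For a point of $K$, let $n$ denote the inner unit normal of $\partial\Omega$ at its image.

### Case 1: $H=0$ a.e. on $M\setminus K$

By (1), $\Phi$ is harmonic, hence smooth, on $M\setminus K$. Near a point of $K$, take a $C^2$ defining function $\rho$ for $\Omega$. The first and second derivatives of $\rho\circ\Phi\in W^{2,2}$ vanish a.e. on its zero set. So a.e. on $K$ the vector $\nabla\rho(\Phi)$ is parallel to $N$, and
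$$0=\Delta(\rho\circ\Phi)=\pm|\nabla\rho(\Phi)|\,He^{2\lambda}+O(e^{2\lambda}).$$
Thus $H$ is bounded. Then $\Delta\Phi$ is bounded, and $\Phi\in W^{2,p}(M)$ for all $p<\infty$.

### Case 2: $H$ does not vanish a.e. on $M\setminus K$

Let $X$ be the space of smooth maps $w:M\to\mathbb R^3$ that are constant near each point of $P$ and take equal values at glued points. A small perturbation $\Phi+w$ with $w\in X$ is a translation near each point of $P$ and an immersion elsewhere. It is therefore again a bubble tree, and $\mathcal E$ and $\mathcal A$ are $C^1$ along finite-dimensional families of such perturbations.

Differentiating $g_{ij}=\Phi_i\cdot\Phi_j$ and $H=g^{ij}N\cdot\Phi_{ij}$ in a conformal chart, and using $\delta N\cdot\Delta\Phi=0$, gives the usual formulas
$$\delta(d\mu)=\nabla\Phi\cdot\nabla w\,dx\,dy,\qquad e^{2\lambda}\delta H=N\cdot\Delta w+2\nabla N\cdot\nabla w .$$
For $w$ supported in a chart and away from $P$, one integration by parts in the term $H_0N\cdot\Delta w$ yields
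$$2\,\delta\mathcal E(w)=\int H\,Lw-H_0\int(\nabla N+H\nabla\Phi)\cdot\nabla w+\tfrac12H_0^2\int\nabla\Phi\cdot\nabla w.\tag{10}$$

Since $\delta\mathcal A(v)=-\int\vec H\cdot v\,d\mu$, there is $v\in X$ supported in $M\setminus(K\cup P)$ with $\delta\mathcal A(v)=1$. Put $\Lambda=-\delta\mathcal E(v)$ and $\ell=\delta\mathcal E+\Lambda\,\delta\mathcal A$. We claim that
$$w\in X\ \text{ and }\ w\cdot n>0\text{ on }K\quad\Longrightarrow\quad\ell(w)\ge0.\tag{11}$$

Indeed, the implicit function theorem gives a family $\Phi_t=\Phi+tw+\beta(t)v$ of constant area, with $\beta(0)=0$ and $\beta'(0)=-\delta\mathcal A(w)$. Near $K$, the field $v$ vanishes and $w$ points strictly inwards. The rest of $M$ is mapped by $\Phi$ into a compact subset of $\Omega$. So $\Phi_t(M)\subset\overline\Omega$ for small $t>0$, and minimality gives $0\le\frac{d}{dt}\big|_{t=0}\mathcal E(\Phi_t)=\ell(w)$.

Extend twice the inner normal of $\partial\Omega$ to a continuous field $Y$ on $\mathbb R^3$. The map $Y\circ\Phi$ is continuous and takes equal values at glued points, so it is a uniform limit of elements of $X$. Hence some $w_0\in X$ satisfies $w_0\cdot n\ge1$ on $K$. Applying (11) to $cw_0\pm w$, with $c>\|w\cdot n\|_{C(K)}$, gives
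$$|\ell(w)|\le\ell(w_0)\,\|w\cdot n\|_{C(K)}\qquad\text{for all }w\in X,$$
where the norm is $0$ if $K$ is empty. By the Hahn–Banach and Riesz theorems there is a finite measure $\sigma$ on $K$ such that
$$\delta\mathcal E(w)+\Lambda\,\delta\mathcal A(w)=\int_Kw\cdot n\,d\sigma\qquad\text{for all }w\in X.\tag{12}$$
By (11) and the extension theorem for positive functionals, one may take $\sigma\ge0$, although we do not need this.

Around any point of $M$, take a conformal chart $D$ with $D^*\cap P=\emptyset$. By (10) and (12), equations (2)–(3) hold with
$$c_1=-H_0,\qquad c_2=\tfrac12H_0^2+2\Lambda,\qquad c_3=0,\qquad\tau=2n\sigma .$$
In a chart disjoint from $K\cup P$, they hold on the whole disc with $\tau=0$.

Theorem 2 now gives $\Phi\in W^{3,q}(M)$ and $N\in W^{2,q}(M)$ for all $q<2$, and smoothness off $K\cup P$. Sobolev embedding gives the $W^{2,p}$ and $C^{1,\alpha}$ statements. ∎

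## 5. Complements

Nothing in this section is used above.

**Sharpness.** Suppose that $m=0$ and that (2)–(3) hold on all of $D$ with $\tau=\tau_0\delta_0\ne0$. This is the case for a sheet of the inverted catenoid [BR, RR]. By Step 1, $\vec H-\frac{\tau_0}{2\pi}\log|z|\in W^{1,2}_{\rm loc}$. Thus $\vec H\notin W^{1,2}_{\rm loc}$, and $\Phi\notin W^{3,2}_{\rm loc}$.

**Rigidity.** The proof of [RR, Theorem 1.3] can be condensed as follows. Let $\Sigma$ be a smooth closed embedded surface in the closed unit ball, with inclusion $\Phi$, and let $0\le H_0\le2$. With norms in $L^2(\mu)$,
$$2\mathcal A=-\int\vec H\cdot\Phi\,d\mu\le\|H\|\,\mathcal A^{1/2},$$
and equality forces $|\Phi|\equiv1$. The triangle inequality and Willmore's inequality $\|H\|^2\ge16\pi$ then give
$$\|H-H_0\|\ge\|H\|-H_0\mathcal A^{1/2}\ge\big(1-\tfrac12H_0\big)\|H\|\ge2(2-H_0)\sqrt\pi .$$
So $\mathcal E\ge(2-H_0)^2\pi$, the energy of the unit sphere. For $H_0>0$, equality forces $\Sigma$ to be the unit sphere. For $H_0=0$, the equality cases are those of Willmore's inequality, namely all round spheres in the ball.

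**Existence.** In [RR], minimizers are obtained directly from the compactness and lower semicontinuity theorem for bubble trees [MS, Theorem 3.3]. I claim no simplification of that step. Theorem 1 applies to every minimizer.
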